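\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathfrak D}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Pre}{\mathcal P}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}

\title{Iterated extensions of rational maps\\ and a criterion for deep ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

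\begin{document}
\maketitle

\begin{abstract}
Let $f$ be any rational map of degree at least two over a finite extension $K$
of $\mathbb Q_p$, and let $t_0\in\PP(K)$ be non-exceptional. We prove that
either the iterated preimages of $t_0$ generate an extension with bounded
different, or a Baire generic inverse branch generates a deeply ramified
extension. The second case occurs exactly when $f$ has an inseparable periodic
point in the Berkovich line or a non-periodic wild recurrent critical point.
For maps of good reduction we treat every branch. Unless the branch is
unramified, its $n$-th different has valuation $\mu n+\nu+o(1)$, where $\mu$
is the Gauss valuation of $f'$. We also determine which of these branches are
arithmetically profinite.
\end{abstract}

\section{Introduction and statement of the main theorems}

Fix a finite extension $K/\mathbb Q_p$ with residue field $\mathbb F$, and
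write $v$ for the valuation of $\mathbb C_p$ with $v(p)=1$. Let $f\in K(z)$
have degree $d\geq2$, with iterates $f^n$, and let $t_0\in\PP(K)$. A
\emph{branch} is a sequence $(t_n)_{n\geq0}$ in $\PP(\overline K)$ with
$f(t_n)=t_{n-1}$. The branches starting at $t_0$ form a profinite space. Put
\[
 K_n:=K(t_n),\qquad K_\infty:=\bigcup_nK_n,\qquad
 \Pre:=\bigcup_{n\geq0}f^{-n}(t_0).
\]
The point $t_0$ is \emph{exceptional} if $\Pre$ is finite. An algebraic
extension of $K$ is \emph{deeply ramified} if $v(\D_{M/K})$ is unbounded as
$M$ runs through its finite subextensions.

Barcau and Pa\c sol \cite{BP} proved that $K_\infty/K$ is unramified or deeply
ramified when $t_0$ is integral and $f\in\OO_K[z]$ is monic with inseparable
reduction. We drop all hypotheses on $f$ and find exactly when deep
ramification occurs.

Write $v_G$ for the Gauss valuation. The reduction $\bar g$ of a rational map
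$g$ is always taken after cancelling common factors, and $g$ has \emph{good
reduction} if $\deg\bar g=\deg g$. When $\bar g$ is nonconstant, it is
inseparable if and only if $v_G(g')>0$. A critical point $c$ of $f$ is
\emph{wild} if $p$ divides its local degree $m_c$. It is \emph{recurrent} if it
lies in the closure $X_c$ of $\{f^n(c):n\geq1\}$. Consider two conditions.
\begin{enumerate}
\item[(I)] Some iterate of $f$ is conjugate under $\PGL_2(\overline K)$ to a
map with nonconstant inseparable reduction.
\item[(R)] Some wild critical point of $f$ is recurrent and not periodic.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $f\in K(z)$ be any rational map of degree at least two.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ satisfies \textup{(I)} or \textup{(R)} and $t_0$ is not
exceptional, then the branches for which $K_\infty/K$ is deeply ramified form a
dense $G_\delta$ set.
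\item If $f$ satisfies neither condition, then $K(\Pre)/K$ is not deeply
ramified. In particular, one constant bounds $v(\D_{K_n/K})$ for all branches
and all $n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:galois}
Let $t_0$ be non-exceptional. The following are equivalent:
$f$ satisfies \textup{(I)} or \textup{(R)}; some branch is deeply ramified; the
completion of $K(\Pre)$ is perfectoid; the ramification groups
$\Gal(K(\Pre)/K)^u$ are infinite for all $u\geq0$.
\end{corollary}

\begin{proof}
An algebraic extension of $K$ is deeply ramified if and only if its completion
is perfectoid \cite[Prop.~6.6.6]{GR}. A Galois extension is deeply ramified if
and only if none of its upper ramification groups is trivial \cite[\S2]{CG}.
These groups decrease and have trivial intersection, so they are then all
infinite. Now apply Theorem~\ref{thm:main}.
\end{proof}

For maps of good reduction, which include those of \cite{BP}, we describe every
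branch. APF stands for arithmetically profinite, in the sense of \cite{Win}.

\begin{theorem}\label{thm:good}
Suppose that $f$ has good reduction, and put $\mu:=v_G(f')$. Take any branch for
which $K_\infty/K$ is not unramified.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a real number $\nu$ such that
\[
 v(\D_{K_n/K})=\mu n+\nu+o(1).
\]
Thus $K_\infty/K$ is deeply ramified if and only if $\bar f$ is inseparable.
\item Let $\bar f$ have inseparable degree $q>1$. Then $K_\infty/K$ is APF if
and only if the sequence $(\bar t_n)$ is periodic and $\bar f$ has ramification
index exactly $q$ at every $\bar t_n$. In that case it is strictly APF.
\end{enumerate}
\end{theorem}

In bad reduction, a ramified branch of a map as in
Theorem~\ref{thm:main}(a) need not be deeply ramified
(Example~\ref{ex:lattes}). For such maps we do not give a criterion that decides
each individual branch.

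For the lower bounds we compute the different along branches whose valuations
acquire arbitrarily large powers of $p$ in their denominators. Each of (I) and
(R) produces such a branch. For the upper bound we control the different by the
contraction of the iterates, measured relative to the distance from the
unramified points. A closing lemma and an analysis near the critical points
show that this contraction is bounded when (I) and (R) fail.

\subsection*{Relation with previous work}

The closest result is that of \cite{BP}, which shows that the differents are
unbounded and gives no rate. We use its idea of subtracting unramified lifts
and then forcing the valuations to zero. That paper also gives a deeply ramified
branch that fails to be APF because its residue extension is infinite.
Theorem~\ref{thm:good}(b) identifies all the obstructions.

Hamblen and Jones \cite[\S1]{HJ} posed the problem of determining the pairs
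$(f,t_0)$ for which all the groups $\Gal(K(\Pre)/K)^u$ are infinite. They
proved this property for several families by finding roots of unity in finite
extensions of $K(\Pre)$. Corollary~\ref{cor:galois} solves their problem.
Infinite preimage extensions of bounded depth appear in the study of $z^p+c$ by
Anderson, Hamblen, Poonen and Walton \cite{AHPW}. Infinite wild ramification,
which is weaker than deep ramification, is studied in \cite{Feiner,LMT}.

For lifts of Frobenius, Cais, Davis and Lubin \cite{CDL} proved the strict APF
property when the base point is a uniformizer; see also \cite{HJ}. Sing
\cite{Sing} allowed other base points for certain polynomials of $p$-power
degree, and computed the ramification filtration. That work assumes that the
limiting valuation of $t_n$, normalized in $K_n$, is prime to $p$. The argument
that stabilizes the degrees in Step~1 of Proposition~\ref{prop:growth} is
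Sing's. Steps~2 and~3 let us do without the coprimality assumption.

Both conditions come from $p$-adic dynamics. Inseparable periodic points were
studied by Rivera-Letelier \cite{RL1,RL2}, and Lemma~\ref{lem:closing} is in the
spirit of his constructions. The failure of (R) is the hypothesis of
Benedetto's no wandering domains theorem \cite{Ben}, and
Lemma~\ref{lem:passages} is an argument of the kind used there. Maps satisfying
(R) are constructed in \cite{RL3}. The function $\delta_g$ below is the
different function of \cite{CTT}, a relative of the distortion in \cite{BIJL}.
Lemma~\ref{lem:jacobian} uses the method of Fontaine \cite{Fon} and
Abbes--Saito \cite{AS}.

\section{Basic lemmas}

Let $B$ be the completion of the maximal unramified extension of $K$, and write
$v(B^\times)=\frac1e\mathbb Z$. Its residue field is algebraically closed.
Valuations of differents do not change when $K$ is replaced by $B$. They change
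by a bounded amount when $K$ is replaced by a finite extension. In proving
Theorem~\ref{thm:main} we may therefore enlarge $K$ and conjugate $f$.

We write $\ord_p$ for the $p$-adic valuation of a rational number. The group
\[
 \Gamma:=\frac1{e\,(2d)!}\mathbb Z
\]
contains the valuation of every nonzero element of degree at most $2d$ over
$B$. The valuation of a vector or matrix is the least valuation of its entries.
A \emph{disc} is a set $D(a,\rho)=\{z\in\mathbb C_p:v(z-a)\geq\rho\}$, and
$\rho$ is its \emph{level}.

\subsection{Differents and logarithmic differentials}

Let $M\subset L$ be finite extensions of $B$, with uniformizers $\pi_M,\pi_L$.
Let $\Sigma(L/M)$ be the set of embeddings $L\to\overline B$ that fix the
maximal tame subextension of $L/M$. Its cardinality is the $p$-part of $[L:M]$.
For $\sigma\in\Sigma(L/M)$ and $x\in L^\times$ put
$i_\sigma(x):=v(\sigma x/x-1)$. Then $i_\sigma(x)\geq i_\sigma(\pi_L)>0$. The
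logarithmic different
\begin{equation}\label{eq:ell}
 \ell(L/M):=\sum_{1\neq\sigma\in\Sigma(L/M)}i_\sigma(\pi_L)
 =v(\D_{L/M})+v(\pi_L)-v(\pi_M)
\end{equation}
is additive in towers.

Let $\Omega_L$ be the module of logarithmic differentials of $\OO_L$ over
$\OO_B$ \cite[\S1]{Kato}, with its homomorphism
$\dlog:L^\times/B^\times\to\Omega_L$. It is generated by $\dlog\pi_L$, and its
annihilator has valuation $\ell(L/B)$. The cokernel of
$\OO_L\otimes\Omega_M\to\Omega_L$ is the corresponding module for $L/M$.
Comparing lengths shows that $\Omega_M\to\Omega_L$ is injective.

Suppose that $x=g(u)=\sum_ic_iu^i$ with $x,u\in L^\times$ and $c_i\in B$, and
that every term has valuation at least $v(x)$. Differentiating
$1=\sum_ic_iu^i/x$ gives
\begin{equation}\label{eq:dlog}
 \dlog x=\frac{ug'(u)}{x}\,\dlog u .
\end{equation}

\subsection{Jacobians and Wronskians}

The next two lemmas are used for the upper bound.

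\begin{lemma}\label{lem:jacobian}
Let $L/B$ be a finite Galois extension generated by the coordinates of some
points with integral coordinates. Suppose that each of these points $x$ is a
zero of a square system $G$ of polynomials over $\OO_B$ whose Jacobian matrix
$J$ at $x$ is invertible, with $v(J^{-1})\geq-h$. Then $v(\D_{L/B})\leq2h$.
\end{lemma}

\begin{proof}
We have $h\geq0$, since $J$ is integral. Suppose that
$\mathfrak d:=v(\D_{L/B})>2h$. Let $\pi$ be a uniformizer of $L$ with minimal
polynomial $\Phi$. Choose $\sigma\neq1$ in $\Gal(L/B)$ with $i:=v(\sigma\pi-\pi)$
maximal. Then $v(\Phi(z))\geq v(\Phi'(\pi))=\mathfrak d$ on $D(\pi,i)$.

Write one of the given points as $x=P(\pi)$, where $P$ is a vector of
polynomials over $\OO_B$. Then $\Phi$ divides $G\circ P$. For $z\in D(\pi,i)$
and $y=P(z)-x$, Taylor's formula gives
\[
 v(y)\geq\min\{\mathfrak d,2v(y)\}-h .
\]
So $v(y)$ is never in the interval $(h,\mathfrak d-h)$. The minimum of
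$v(P(z)-x)$ on $D(\pi,\rho)$ is continuous in $\rho\geq i$ and tends to infinity
with $\rho$. It therefore exceeds $h$ for $\rho=i$. In particular
$y=\sigma x-x$ satisfies $v(y)>h$. Since $G(\sigma x)=0$, we also have
$v(y)\geq2v(y)-h$, so $y=0$. Thus $\sigma$ fixes all the generators, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:wronskian}
There is a constant $C_d$ with the following property. If $E,Q\in B[X]$ have
degree at most $d$ and $v_G(Q)=0$, then some $\alpha\in B$ satisfies
\[
 v_G(E'Q-EQ')\leq v_G(E-\alpha Q)+C_d .
\]
\end{lemma}

\begin{proof}
The coefficients of $E'Q-EQ'$ are linear forms over $\mathbb Z$ in the
$2\times2$ minors of the pair $(E,Q)$. In characteristic zero these forms have
no common zero on the Grassmannian of planes. By the homogeneous
Nullstellensatz over $\mathbb Q$, we get $v_G(E'Q-EQ')\leq m+C_d$, where $m$ is
the least valuation of a minor. Choose $\alpha$ so that $E-\alpha Q$ has
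coefficient zero in a degree where $Q$ has a unit coefficient. Then
$m\leq v_G(E-\alpha Q)$.
\end{proof}

\subsection{The different of a rational map}

We use the Berkovich line over $\mathbb C_p$ as in \cite{BR}. Its nonclassical
points form a complete metric tree $\mathbb H$. Let $\zeta(a,\rho)$ be the point
attached to $D(a,\rho)$, so that
$\dist(\zeta(a,\rho),\zeta(a,\rho'))=|\rho-\rho'|$. Let $\zeta_G=\zeta(0,0)$ be
the Gauss point. For $\zeta\in\mathbb H$, write $\rho(\zeta)$ for its level and
$v_\zeta$ for its valuation. We need two standard facts about a nonconstant
rational map $g$. If $g(\eta)=\xi$, then every path $[\xi,\xi']$ is the
homeomorphic image of a path $[\eta,\eta']$ \cite[Ch.~9]{BR}. A fixed point in
$\mathbb H$ of local degree at least two is of type~II
(\cite{RL1}, \cite[Ch.~10]{BR}).

Put
\[
 \delta_g(\zeta):=v_\zeta(g')+\rho(\zeta)-\rho(g(\zeta)),
 \qquad\text{so that}\qquad \delta_{g\circ h}=\delta_h+\delta_g\circ h .
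\]
Fix $a$. For all but finitely many $\rho$, the map $g$ has a Laurent expansion
$\sum c_i(z-a)^i$ on the circle $v(z-a)=\rho$. At $\zeta=\zeta(a,\rho)$ we then
have
\begin{equation}\label{eq:laurent}
 g(\zeta)=\zeta\Bigl(c_0,\min_{i\neq0}\bigl(v(c_i)+i\rho\bigr)\Bigr),\qquad
 v_\zeta(g')+\rho=\min_{i\neq0}\bigl(v(ic_i)+i\rho\bigr).
\end{equation}
So a segment of $\mathbb H$ splits into finitely many pieces, on each of which
\begin{equation}\label{eq:expansion}
 \text{$g$ multiplies lengths by an integer $m\in[1,\deg g]$, and
 $0\leq\delta_g\leq v(m)$.}
\end{equation}
In particular $\delta_f\leq\log_pd$, and $\delta_g=0$ for M\"obius maps, so
$\delta_f$ does not depend on the coordinate. The three terms of $\delta_f$ have
slopes at most $2d$, $1$ and $d$ in absolute value. Hence $\delta_f$ is
Lipschitz with constant $C:=3d+1$. If $\bar g$ is nonconstant, then $g$ fixes
$\zeta_G$ and $\delta_g(\zeta_G)=v_G(g')$.

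Let $\T$ be the union of the paths that join points of $\PP(B)$. If $f$ is
expanded about a point $a\in B$, then $c_0\in B$ in \eqref{eq:laurent}. Using
one-sided continuity at the finitely many other levels, we get
\begin{equation}\label{eq:tree}
 f(\T)\subset\T .
\end{equation}

\begin{lemma}\label{lem:closing}
If $f$ does not satisfy \textup{(I)}, then
$\delta_{f^k}(\zeta)\leq2C\dist(\zeta,f^k(\zeta))$ for all $\zeta\in\mathbb H$
and $k\geq1$.
\end{lemma}

\begin{proof}
Put $F=f^k$, and write $|S|$ for the length of a segment $S$. We claim that if
$F$ is injective on $S$, then $\delta_F$ varies on $S$ by at most $C|F(S)|$.
After subdividing, we may assume that $f$ multiplies lengths on $f^j(S)$ by a
constant $m_j$, for $0\leq j<k$. By \eqref{eq:expansion}, the term
$\delta_f\circ f^j$ of $\delta_F$ vanishes on $S$ unless $m_j\geq2$. It varies
by at most $C|F(S)|/(m_j\cdots m_{k-1})$. The sum of $1/(m_j\cdots m_{k-1})$
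over the $j$ with $m_j\geq2$ is less than $1$, which proves the claim.

Put $\zeta_0=F(\zeta)$, $\zeta_1=\zeta$ and $S_0=[\zeta_0,\zeta_1]$. Suppose
that $\varepsilon:=\delta_F(\zeta)-2C|S_0|>0$. Inductively, lift
$S_{i-1}=[\zeta_{i-1},\zeta_i]$ under $F$ to a segment
$S_i=[\zeta_i,\zeta_{i+1}]$. If $|S_j|\leq2^{-j}|S_0|$ for $j<i$, the claim
gives $\delta_F\geq\varepsilon$ on $S_i$. By \eqref{eq:expansion}, $F$ then at
least doubles lengths on $S_i$, so $|S_i|\leq2^{-i}|S_0|$.

Hence the $\zeta_i$ converge to a fixed point of $F$ in $\mathbb H$ at which
$\delta_F>0$. By \eqref{eq:expansion} its local degree is at least two, so it is
of type~II. Moving it to $\zeta_G$ gives (I).
\end{proof}

\section{Large denominators force different growth}

All our lower bounds come from the following computation.

\begin{proposition}\label{prop:growth}
Let $g_n\in B(z)$ be nonconstant of degree at most $d$, and let
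$u_n\in\overline B^\times$ satisfy $g_n(u_n)=u_{n-1}$. Suppose that
$\ord_pv(u_n)\to-\infty$. Put
\[
 L_n:=B(u_n),\qquad \lambda_n:=v\bigl(u_ng_n'(u_n)/u_{n-1}\bigr).
\]
Then there is $n_0$ such that $0\leq\lambda_n\leq\log_pd$ for $n>n_0$, and the
sequence $v(\D_{L_n/B})-\sum_{j=n_0+1}^n\lambda_j$ converges.
\end{proposition}

\begin{proof}
Put $s_n=v(u_n)$, and let $\pi_n$ be a uniformizer of $L_n$. We may discard
finitely many indices. So we assume that $\ord_ps_n<-\ord_p(e\,(2d)!)$ for all
$n$.

\emph{Step 1: the conjugates of $u_n$.} Since $s_n\notin\Gamma$, neither $g_n$
nor $g_n'$ has a zero or pole on the circle $v(z)=s_n$. There
$g_n=\sum c_iz^i$ with $c_i\in B$, and one term $c_{m_n}z^{m_n}$ dominates, with
$|m_n|\leq d$. From $s_{n-1}=v(c_{m_n})+m_ns_n$ we get $m_n\neq0$ and
\[
 \ord_ps_{n-1}=\ord_ps_n+\ord_pm_n .
\]
Also $v(u_ng_n'(u_n))=\min_iv(ic_iu_n^i)$, so
$0\leq\lambda_n\leq v(m_n)\leq\log_pd$. The power series
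\[
 h_n(y):=g_n\bigl(u_n(1+y)\bigr)/u_{n-1}-1
\]
has integral coefficients and reduces to $(1+y)^{m_n}-1$. Its Weierstrass
degree is thus the $p$-part $q_n$ of $m_n$. Moreover $h_n(0)=0$ and
$v(h_n'(0))=\lambda_n$.

For $k<n$, the series $H=h_{k+1}\circ\dots\circ h_n$ has $q_{k+1}\cdots q_n$
roots of positive valuation. The valuations of the nonzero ones add up to
\[
 \Lambda(k,n):=\lambda_{k+1}+\dots+\lambda_n .
\]
Each of these valuations is at most $\log_pd$, because the $h_j$ do not decrease
valuations and a nonzero root of $h_j$ has valuation at most $\lambda_j$.

The elements $\sigma u_n/u_n-1$, for $\sigma\in\Sigma(L_n/L_k)$, are distinct
roots of $H$. In particular $\ord_p[L_n:L_{n-1}]\leq\ord_pm_n$. So the
nonnegative integers $\ord_p(s_n/v(\pi_n))$ do not increase, and we may assume
that they all equal $\kappa$. Then $\#\Sigma(L_n/L_k)=q_{k+1}\cdots q_n$, and
\begin{equation}\label{eq:roots}
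 \text{the $\sigma u_n/u_n-1$, for $\sigma\in\Sigma(L_n/L_k)$, are all the roots
 of $H$ of positive valuation.}
\end{equation}
Put $\theta_n=\Lambda(0,n)-\ell(L_n/L_0)$. By \eqref{eq:ell} and
\eqref{eq:roots},
\begin{equation}\label{eq:theta}
 \theta_n-\theta_{n-1}=\sum_{1\neq\sigma\in\Sigma(L_n/L_{n-1})}
 \bigl(i_\sigma(u_n)-i_\sigma(\pi_n)\bigr)\geq0 .
\end{equation}
Since $v(\pi_n)\to0$, it suffices to show that $\theta_n$ is bounded above. We
may therefore suppose that $\Lambda(0,n)\to\infty$.

\emph{Step 2: the differents are unbounded.} Fix $n$, and write $\pi=\pi_n$ and
$\Sigma=\Sigma(L_n/L_0)$. We have $s_n=ap^\kappa v(\pi)$ with $p\nmid a$. Units
of $L_n$ are $a$-th powers, so $u_n=x^a$ with $x\in L_n$ and
$v(x)=p^\kappa v(\pi)$. Note that $i_\sigma(x)=i_\sigma(u_n)$ for
$\sigma\in\Sigma$. Write
\[
 x=P(\pi),\qquad P(X)=X^{p^\kappa}\sum_{0\leq j<[L_n:B]}b_jX^j,
 \qquad b_j\in\OO_B,\quad v(b_0)=0 .
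\]
The polynomial $P(X)-x$ has exactly $p^\kappa$ roots $\alpha$ of positive
valuation, and they all have valuation $v(\pi)$. Hence
\[
 i_\sigma(u_n)=\sum_\alpha v(\sigma\pi/\alpha-1),
\]
and every term is nonnegative.

Fix $\alpha$, and choose $\tau\in\Sigma$ with $v(\tau\pi-\alpha)$ maximal. For
$\sigma\neq\tau$ we have $v(\sigma\pi/\alpha-1)\leq v(\sigma\pi/\tau\pi-1)$, and
the right sides add up to $\ell(L_n/L_0)$. If $\tau\neq1$, the term with
$\sigma=\tau$ is at most $i_\tau(u_n)\leq\log_pd$. Summing over $\sigma\neq1$
and over $\alpha$ gives
\[
 \Lambda(0,n)\leq p^\kappa\bigl(\ell(L_n/L_0)+\log_pd\bigr).
\]
Thus $\ell(L_n/B)\to\infty$.

\emph{Step 3: the exact rate.} By \eqref{eq:dlog},
$\dlog u_n=a\,(\pi P'(\pi)/x)\dlog\pi$. The nonzero terms of
\[
 \pi^{1-p^\kappa}P'(\pi)=\sum_j(p^\kappa+j)b_j\pi^j
\]
have distinct valuations, and the first has valuation $\kappa$. So
$v(\pi P'(\pi)/x)\leq\kappa$. By Step~2 we can choose $k$ with
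$\ell(L_k/B)>\kappa$. Then $\dlog u_k$ is nonzero in $\Omega_{L_k}$, hence in
$\Omega_{L_n}$ for every $n>k$. Applying \eqref{eq:dlog} to
$g_{k+1},\dots,g_n$ gives
\[
 \dlog u_k=\beta\dlog u_n,\qquad v(\beta)=\Lambda(k,n).
\]
So $\beta$ does not annihilate $\Omega_{L_n}$, which means that
$\ell(L_n/B)>\Lambda(k,n)$. Therefore $\theta_n<\Lambda(0,k)+\ell(L_0/B)$.
\end{proof}

\section{Deeply ramified branches}

\subsection{Inseparable periodic points}

In this subsection $\bar f$ is nonconstant and inseparable, but the reduction
need not be good. Put $\mu=v_G(f')=\delta_f(\zeta_G)>0$. By
\eqref{eq:expansion} and the continuity of $\delta_f$, there is $\varepsilon>0$
such that $f$ at least doubles lengths within distance $\varepsilon$ of
$\zeta_G$.

Call a sequence $(y_n)$ in $\PP(\overline K)$ \emph{attached} if $f$ maps
$[\zeta_G,y_n]$ homeomorphically onto $[\zeta_G,y_{n-1}]$ for every $n\geq1$. By
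path lifting, every point starts an attached sequence.

\begin{proposition}\label{prop:attached}
If $(y_n)$ is attached and $y_0\notin\PP(B)$, then
$v(\D_{B(y_n)/B})-\mu n$ converges.
\end{proposition}

\begin{proof}
Let $s_n$ be the length of $[\zeta_G,y_n]\cap\T$. It is finite because
$y_n\notin\PP(B)$. It is positive because $B$ has algebraically closed residue
field. By \eqref{eq:tree},
\[
 s_{n-1}\geq s_n+\min\{s_n,\varepsilon\},
\]
so $s_n\to0$. Choose $\gamma_n\in\PGL_2(\OO_B)$ such that $u_n=\gamma_n(y_n)$
has valuation $s_n$, and put $g_n=\gamma_{n-1}\circ f\circ\gamma_n^{-1}$.

For large $n$ the interval $(0,s_n]$ misses $\Gamma$. So $g_n$ and $g_n'$ have
no zero or pole with valuation in this interval, and
\begin{equation}\label{eq:sn}
 s_{n-1}=m_ns_n,\qquad v(g_n'(u_n))=\mu+j_ns_n,\qquad |j_n|\leq2d .
\end{equation}
Here $m_n$ is the ramification index of $\bar f$ at $\bar y_n$, which is
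divisible by $p$. Hence $\ord_ps_n\to-\infty$ and $\lambda_n=\mu+O(p^{-n})$. Now
apply Proposition~\ref{prop:growth}.
\end{proof}

\begin{lemma}\label{lem:ramified}
If $t_0$ is not exceptional, then $\Pre\not\subset\PP(B)$.
\end{lemma}

\begin{proof}
Choose $t\in\Pre$ that is not a critical value. Some point above $\bar t$ is
ramified for $\bar f$, and its residue class contains at least two preimages of
$t$. So there are $y\neq y'$ in $\Pre$ whose paths from $\zeta_G$ meet in a
segment $[\zeta_G,\omega]$ of positive length.

Lift this segment to $[\zeta_G,\omega_1]$. Then lift $[\omega,y]$ and
$[\omega,y']$ starting from $\omega_1$. We obtain two points of $\Pre$ whose
paths from $\zeta_G$ meet in $[\zeta_G,\omega_1]$. The new length is positive
and strictly smaller. If $\Pre\subset\PP(B)$, all such lengths lie in
$\frac1e\mathbb Z$, and repeating the construction gives a contradiction.
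\end{proof}

\subsection{Wild recurrent critical points}

We return to an arbitrary map $f$. If $c\neq\infty$ is a critical point and not
a pole, then on a small disc about $c$ we have
\begin{equation}\label{eq:local}
 f=f(c)+b\,\psi^{m_c},
\end{equation}
where $b\neq0$ is a constant and $\psi$ is an analytic isometry with
$\psi(c)=0$.

\begin{proposition}\label{prop:recurrent}
If $f$ satisfies \textup{(R)} and $t_0$ is not exceptional, then some branch is
deeply ramified.
\end{proposition}

\begin{proof}
Let $c$ be as in (R). After enlarging $K$ and conjugating, we may assume that
the compact set $X_c$ lies in $K$. It is forward invariant, so it contains no
pole. Choose $\rho^*$ such that the finitely many discs $D(a,\rho^*)$, for
$a\in X_c$, contain no pole. We shall use the following fact.
\begin{enumerate}
\item[$(*)$] No iterate of $f$ maps a disc containing $c$ into a proper subdisc
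of itself.
\end{enumerate}
Indeed, otherwise $c$ would be attracted to a cycle, and recurrence would make
$c$ periodic.

The point $c$ lies in the Julia set. If not, some disc $D(c,\rho)$ is mapped
into $D(c,0)$ by every $f^n$ for which $f^n(c)$ is close enough to $c$. Since
$(f^n)'(c)=0$, these iterates map $D(c,\rho+s)$ into $D(f^n(c),2s)$ for
$s\geq0$. Taking $s$ large, and then $f^n(c)$ close to $c$, contradicts $(*)$.
The backward orbit of a non-exceptional point accumulates at every point of the
Julia set \cite{Hsia}. So $\Pre$ accumulates at $c$.

Each disc $D(a,\rho^*)$ with $a\in X_c$ contains the image, under some iterate,
of a disc about $c$. By $(*)$ there is thus a disc $V\ni c$ into which no
iterate maps any of the $D(a,\rho^*)$. Shrink $V$ so that \eqref{eq:local} holds
on it. Choose $y,y'\in\Pre\cap V$ with
\[
 \rho_0:=v(y-c)<\rho_0':=v(y'-c)<\infty .
\]

\emph{Pulling back along the critical orbit.} We construct $a_n\in X_c$ and
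$\rho_n<\rho_n'$, starting from $a_0=c$. Suppose that $a_j=c$ and
$D(c,\rho_j)\subset V$. Choose $N\geq1$ with $v(f^N(c)-c)>\rho_j'$, and put
$a_{j+i}=f^{N-i}(c)$ for $1\leq i\leq N$. For $j<n\leq j+N$ and
$\rho\geq\rho^*$, let $\phi_n(\rho)$ be the level of $f(D(a_n,\rho))$. This
function is increasing and piecewise affine, with positive integer slopes. We
define $\rho_n,\rho_n'>\rho^*$ successively by
\[
 \phi_n(\rho_n)=\rho_{n-1},\qquad \phi_n(\rho_n')=\rho_{n-1}' .
\]
This is possible because $\phi_n(\rho^*)<\rho_{n-1}$; otherwise an iterate would
map $D(a_n,\rho^*)$ into $V$. In every case
$v(f(a_n)-a_{n-1})>\rho_{n-1}'$, so $f$ maps $D(a_n,\rho_n)$ onto
$D(a_{n-1},\rho_{n-1})$, and likewise for the primed levels. By $(*)$ we have
$\rho_{j+N}\geq\rho_j$, and the construction continues.

\emph{Denominators.} Put $I_n=(\rho_n,\rho_n')$, so that $\phi_n(I_n)=I_{n-1}$.
For the infinitely many $n\geq1$ with $a_n=c$, the slope of $\phi_n$ on $I_n$ is
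$m_c$, a multiple of $p$. So the lengths of the $I_n$ tend to zero, and $I_n$
eventually contains at most one point of $\Gamma$. The break points of $\phi_n$
are valuations of zeros of $f(a_n+z)-f(a_n)$, so they lie in $\Gamma$. Also
$\phi_n(\rho)\in\mathbb Z\rho+\frac1e\mathbb Z$, so $\phi_n$ maps points of
$\Gamma$ into $\Gamma$.

If $I_n$ meets $\Gamma$ for infinitely many $n$, then for all large $n$ it
contains a unique $\beta_n\in\Gamma$, and $\phi_n(\beta_n)=\beta_{n-1}$.
Otherwise put $\beta_n=\rho_n'$. In both cases $\phi_n$ is affine on
$[\rho_n,\beta_n]$ for large $n$. Therefore $\ord_p(\beta_n-\rho_n)\to-\infty$.
Since $\ord_p$ is bounded below on $\Gamma$, one of $\ord_p\rho_n$ and
$\ord_p\rho_n'$ is unbounded below. Say it is the first; the argument for the
second is the same. As $\rho_{n-1}\in\mathbb Z\rho_n+\frac1e\mathbb Z$, we get
$\ord_p\rho_n\to-\infty$.

\emph{The branch.} Put $y_0=y$, and choose $y_n\in D(a_n,\rho_n)$ with
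$f(y_n)=y_{n-1}$. Then $u_n=y_n-a_n$ has valuation exactly $\rho_n$, since a
larger valuation would give $v(u_{n-1})>\rho_{n-1}$.
Proposition~\ref{prop:growth} applies to $g_n(z)=f(a_n+z)-a_{n-1}$. When
$a_n=c$, formula \eqref{eq:local} gives $\lambda_n=v(m_c)\geq1$. Hence the
differents of the fields $B(y_n)$ are unbounded.
\end{proof}

\section{Bounded differents and proof of the main theorem}

The degree over $K$ of a point of $\Pre$ has no prime factor larger than $d$. By
Krasner's lemma, a point of prime degree greater than $d$ has a neighborhood
disjoint from $\Pre$. Enlarge $K$ and conjugate so that this point is $\infty$
and $\Pre\subset D(0,0)$. Enlarge $K$ again so that all poles and critical
points are rational. Put
\[
 Y:=\Pre\setminus B,\qquad r(y):=\max_{a\in B}v(y-a)\quad(y\in Y).
\]
Then $0\leq r(y)<\infty$. When $y$ and $f^k(y)$ both lie in $Y$, put
\[
 \Lambda_k(y):=v\bigl((f^k)'(y)\bigr)+r(y)-r(f^k(y)).
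\]
This number measures the contraction of $f^k$ at $y$ relative to the distance
from $B$.

\begin{proposition}\label{prop:upper}
If the numbers $\Lambda_k(y)$ are bounded above, then $K(\Pre)/K$ is not deeply
ramified.
\end{proposition}

\begin{proof}
Let $A\geq0$ be an upper bound. Take a finite branch $t_0,\dots,t_N$ with
$t_N\in Y$, and let $n_0$ be the first index with $t_{n_0}\in Y$. For
$n_0\leq j\leq N$ choose $a_j\in B$ with $v(t_j-a_j)=r(t_j)$, and put
\[
 b_j=p^{\lfloor r(t_j)\rfloor},\qquad x_j=(t_j-a_j)/b_j .
\]
Also put $a_{n_0-1}=t_{n_0-1}$ and $b_{n_0-1}=0$. Each $x_j$ is integral, and
$v(x_j-a)\leq1$ for all $a\in B$. So a nonzero polynomial $P$ that splits over
$B$ satisfies
\begin{equation}\label{eq:split}
 v_G(P)\leq v(P(x_j))\leq v_G(P)+\deg P .
\end{equation}

Fix $j$, and write $f(a_j+b_jX)-a_{j-1}=E(X)/Q(X)$ in lowest terms over $B$,
with $v_G(Q)=0$. The relation $f(t_j)=t_{j-1}$ says that
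$x=(x_{n_0},\dots,x_N)$ is a zero of
\[
 G_j:=E(X_j)-b_{j-1}X_{j-1}Q(X_j).
\]
This polynomial has Gauss valuation $\gamma=\min\{v_G(E),v(b_{j-1})\}$. With
$W=E'Q-EQ'$, we have $(\partial G_j/\partial X_j)(x)=W(x_j)/Q(x_j)$. Both $W$
and $Q$ split over $B$.

We claim that $v_G(E-\alpha Q)\leq\gamma+d+1$ for every $\alpha\in B$.
Evaluating at $x_j$, and using \eqref{eq:split} for $Q$ and the choice of
$a_{j-1}$, gives
\[
 v_G(E-\alpha Q)\leq v(t_{j-1}-a_{j-1}-\alpha)+d
 \leq\min\{v(\alpha),v(b_{j-1})+1\}+d .
\]
This proves the claim when $v(\alpha)\leq v_G(E)$. Otherwise we also have
$v_G(E-\alpha Q)=v_G(E)$, and the claim follows again. By
Lemma~\ref{lem:wronskian} and \eqref{eq:split},
\[
 v\bigl((\partial G_j/\partial X_j)(x)\bigr)\leq\gamma+C',
 \qquad C':=C_d+3d+1 .
\]

Scale each $G_j$ to have Gauss valuation zero. The Jacobian matrix $J$ of the
system at $x$ is lower bidiagonal, with $v(J_{jj})\leq C'$ and
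$J_{jj}/J_{j,j-1}=-b_jf'(t_j)/b_{j-1}$. For $m\leq n$ we get
\[
 (J^{-1})_{nm}=\pm\frac1{J_{mm}}\prod_{j=m+1}^n\frac{J_{j,j-1}}{J_{jj}},
 \qquad
 v\bigl((J^{-1})_{nm}\bigr)\geq-C'-\Lambda_{n-m}(t_n)-1 .
\]
Apply Lemma~\ref{lem:jacobian} to all the branches of length $N$. It shows that
the different of $B(f^{-N}(t_0))/B$ has valuation at most $2(A+C'+1)$, for every
$N$.
\end{proof}

It remains to bound $\Lambda_k(y)$. Lemma~\ref{lem:closing} handles the part of
an orbit between two visits to a bounded subset of $\mathbb H$. The next lemma
handles orbits of small discs. Let $w$ be the number of wild critical points.

\begin{lemma}\label{lem:passages}
Suppose that \textup{(R)} fails. There is $R>0$ with the following property. Let
$y_0,\dots,y_k\in Y$ and $\rho_0,\dots,\rho_k\in\mathbb Q_{\geq R}$ satisfy
$f(y_i)=y_{i+1}$ and $f(D(y_i,\rho_i))=D(y_{i+1},\rho_{i+1})$ for $i<k$. Then
$\delta_f(\zeta(y_i,\rho_i))>0$ for at most $w$ indices $i$.
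\end{lemma}

\begin{proof}
Choose an integer $R_1>0$ so large that the discs $N_c=D(c,R_1)$, for the finite
critical points $c$, are disjoint and the following hold.
\begin{enumerate}[label=(\roman*)]
\item No disc $D(y,R_1)$ with $y\in Y$ contains a pole.
\item Formula \eqref{eq:local} holds on $N_c$ when $c$ is not a pole.
\item The disc $N_{c'}$ meets $X_c$ only if $c'\in X_c$.
\item The disc $N_c$ is disjoint from $Y$ when $c$ is periodic.
\end{enumerate}
Condition (i) can be met because $f(Y)$ is bounded. For (iv), note that the
cycle of $c$ is attracting. The orbits of points near $c$, other than $c$, stay
in a small punctured neighborhood of the cycle, and this can be chosen to avoid
$t_0$.

Let $y\in Y$ and $\rho\geq R_1+1$. If $D(y,\rho-1)$ has no critical point, the
Taylor coefficients of $f$ at $y$ satisfy $v(ic_i)+(i-1)(\rho-1)>v(c_1)$ for
$i\geq2$. Since $v(i)\leq i-1$, the map $f$ is then injective on $D(y,\rho)$. So
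if $f$ is not injective on $D(y,\rho)$, there is a critical point
$c\in D(y,\rho-1)$, and $D(y,\rho)\subset N_c$. If $c$ is not wild, then (ii)
shows that $c\in D(y,\rho)$.

Put $H=w(1+\log_pd)$ and $R=R_1+H+1$. For a point $a$ let
$\tau_i(a)=\max\{0,\rho_i-v(y_i-a)\}$. We choose points $a_i$ with
$\tau_i(a_i)\leq H$, starting from $a_0=y_0$. Let
$\Delta_i=D(y_i,\rho_i-\tau_i(a_i))$. This is the smallest disc containing both
$a_i$ and $D(y_i,\rho_i)$, and its level is at least $R_1+1$.

If $f$ is injective on $\Delta_i$, put $a_{i+1}=f(a_i)$. Then
$\tau_{i+1}(a_{i+1})=\tau_i(a_i)$, because $f$ scales all distances in
$\Delta_i$ by the same factor.

Otherwise $\Delta_i\subset N_c$ for a critical point $c$. We say that $c$ is
\emph{used} at time $i$, and put $a_{i+1}=f(c)$. We have
$\tau_i(c)\leq\tau_i(a_i)+1$, and $\tau_i(c)\leq\tau_i(a_i)$ if $c$ is not wild.
Moreover
\[
 \tau_{i+1}(f(c))\leq\tau_i(c)+v(m_c).
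\]
This is clear if $\tau_i(c)=0$. Otherwise it follows from
$\rho_{i+1}\leq\rho_i+v(f'(y_i))$ and from
$v(f'(y_i))-v(y_{i+1}-f(c))=v(m_c)-v(y_i-c)$, which holds by \eqref{eq:local}.
Thus $\tau_i(a_i)$ increases only when a wild critical point is used, and then
by at most $1+\log_pd$.

Suppose that $c'$ is the next critical point used after $c$. At that time
$a_i\in X_c\cap N_{c'}$. By (iii) we get $c'\in X_c$, and so $X_{c'}\subset X_c$.
Hence a critical point that is used twice is recurrent. By (iv), no periodic
critical point is used. Since (R) fails, each wild critical point is used at
most once. This justifies the bound $\tau_i(a_i)\leq H$ inductively.

Finally, suppose that $\delta_f(\zeta(y_i,\rho_i))>0$. Then $f$ is not injective
on $\Delta_i$, so some $c$ is used at time $i$. It is wild, since otherwise
\eqref{eq:local} would give $\delta_f=0$ at every subdisc of $N_c$.
\end{proof}

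\begin{proposition}\label{prop:bounded}
If \textup{(I)} and \textup{(R)} both fail, then
$\Lambda_k(y)\leq4CR+(2w+1)\log_pd$ whenever it is defined.
\end{proposition}

\begin{proof}
Put $y_i=f^i(y)\in Y$ and $r_i=r(y_i)$ for $0\leq i\leq k$. The set
$v(z-y_i)>r_i$ contains no point of $B$, hence no pole or critical point. So for
$i<k$ and $\rho\geq r_i$,
\[
 f(\zeta(y_i,\rho))=\zeta(y_{i+1},\phi_i(\rho)),\qquad
 v_{\zeta(y_i,\rho)}(f')=v(f'(y_i)),
\]
where $\phi_i$ is continuous, increasing and unbounded. The point
$\zeta(y_i,\rho)$ lies in $\T$ exactly when $\rho\leq r_i$. Hence
\eqref{eq:tree} gives $\phi_i(r_i)\leq r_{i+1}$. Starting from $\rho_k=r_k$, we
can thus choose rational numbers $\rho_i\geq r_i$ with
$\phi_i(\rho_i)=\rho_{i+1}$. The points $\zeta_i=\zeta(y_i,\rho_i)$ form an orbit
of $f$, and
\[
 \sum_{i<k}\delta_f(\zeta_i)=v\bigl((f^k)'(y)\bigr)+\rho_0-\rho_k
 \geq\Lambda_k(y).
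\]

Every term of the sum is at most $\log_pd$. If all $\rho_i\geq R$, then
Lemma~\ref{lem:passages} finishes the proof. Otherwise let $i_1$ and $i_2$ be
the first and last indices with $\rho_i<R$. Since
$\dist(\zeta_G,\zeta_i)=\rho_i$, we have $\dist(\zeta_{i_1},\zeta_{i_2})\leq2R$.
By Lemma~\ref{lem:closing}, the terms with $i_1\leq i<i_2$ add up to at most
$4CR$. Apply Lemma~\ref{lem:passages} to the ranges $i<i_1$ and $i>i_2$. It
shows that at most $2w+1$ of the remaining terms are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) follows from Propositions~\ref{prop:upper} and~\ref{prop:bounded}.

For (a), we first find one deeply ramified branch. Under (R), this is
Proposition~\ref{prop:recurrent}. Under (I), replace $f$ by a conjugate of an
iterate with nonconstant inseparable reduction. The point $t_0$ stays
non-exceptional. Lemma~\ref{lem:ramified} gives a point of $\Pre$ outside
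$\PP(B)$, and we continue from it along an attached sequence.
Proposition~\ref{prop:attached} shows that this branch is deeply ramified.

The same argument applies to any $t_m\in\Pre$ over the field $K_m$, since $t_m$
is also non-exceptional. So the deeply ramified branches are dense. They form
the intersection, over $N\geq1$, of the open sets of branches with
$v(\D_{K_n/K})>N$ for some $n$.
\end{proof}

\section{The good reduction case}

Assume now that $f$ has good reduction and that $K_\infty/K$ is not unramified.
Then $t_n\notin\PP(B)$ for large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:good}\textup{(a)}]
Suppose that $\mu>0$. On each residue class, $f$ is given in suitable
coordinates by an integral power series. So every branch is attached, and
Proposition~\ref{prop:attached} applies to a tail of $(t_n)$.

Suppose that $\mu=0$. The Berkovich Julia set is $\{\zeta_G\}$, and it contains
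every periodic point in $\mathbb H$ of local degree at least two
\cite[Ch.~10]{BR}. The iterates of $\bar f$ are separable, so (I) fails. The
classical Julia set is empty, so (R) fails by the proof of
Proposition~\ref{prop:recurrent}. By Theorem~\ref{thm:main}(b), the
nondecreasing sequence $v(\D_{K_n/K})$ is bounded, so it converges.
\end{proof}

For part (b) we use the following facts from \cite{Win} and
\cite[Thm.~1.1 and \S2]{CDL}. The APF and strict APF properties of $K_\infty$
are unchanged on replacing $K$ by $K_n$. An APF extension has finite maximal
tame subextension. In an APF tower of nontrivial totally wildly ramified steps,
the smallest ramification break of the $n$-th step tends to infinity. Finally,
consider a tower of such steps, of bounded degree, with norm-compatible
uniformizers. It is strictly APF if, in the successive minimal polynomials, the
coefficients other than the leading and constant ones have valuations bounded
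below by a positive constant.

\begin{proof}[Proof of Theorem~\ref{thm:good}\textup{(b)}]
If $K_\infty/K$ is APF, its residue field is finite. The backward orbit
$(\bar t_n)$ then takes finitely many values, so it is periodic. We may thus
assume periodicity throughout. Then $\bar t_n$ lies in the forward orbit of
$\bar t_0$, hence in $\PP(\mathbb F)$.

We use the notation of Propositions~\ref{prop:growth} and~\ref{prop:attached},
with $y_n=t_n$ and $n$ large. Since $s_n<1/e$, any $\gamma_n$ whose reduction
sends $\bar t_n$ to $0$ will do. So we can take a periodic sequence $\gamma_n$
in $\PGL_2(\OO_K)$. Then $g_n=\sum c_iz^i$ is a periodic sequence in
$\OO_K[[z]]$, and $g_n$ has Weierstrass degree $m_n$. Its reduction is a series
in $z^q$ but not in $z^{pq}$.

If some $m_n$ has a prime factor other than $p$, then \eqref{eq:sn} shows that
the maximal tame subextension is infinite, so the tower is not APF. Assume
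therefore that all $m_n$ are powers of $p$. Weierstrass preparation gives
$[K_n:K_{n-1}]\leq m_n$. By \eqref{eq:roots}, the extension $K_n/K_{n-1}$ is
then totally ramified of degree $m_n$. We may take $\pi_n\in K_n$, and
$s_n/v(\pi_n)$ is constant. For $j\geq1$, the coefficient of $y^j$ in $h_n$ is
\begin{equation}\label{eq:coefficient}
 u_{n-1}^{-1}\sum_i\binom ijc_iu_n^i .
\end{equation}

Suppose that $m_n=q$ for all $n$. For $0<j<q$, every $\binom ijc_i$ has
valuation at least $1/e$. So \eqref{eq:coefficient} has valuation at least
$1/e-s_{n-1}$. The nonzero roots of $h_n$ thus have valuations bounded below by
a positive constant. The sum in \eqref{eq:theta} tends to zero, so there is
$\varepsilon_1>0$ with $i_\sigma(\pi_n)\geq\varepsilon_1$ for all
$\sigma\in\Sigma(L_n/L_{n-1})$ and all large $n$. These numbers do not depend on
the choice of $\pi_n$, and norm-compatible uniformizers exist by compactness.
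The minimal polynomial of $\pi_n$ over $K_{n-1}$ is congruent to $X^q-\pi_n^q$
modulo elements of valuation at least $\min\{\varepsilon_1,1\}$. Hence the tower
is strictly APF.

Suppose instead that $m_n>q$ for some $n$, hence for infinitely many. Let $i$ be
the least index such that $c_i$ is a unit and $pq\nmid i$. It is bounded, by
periodicity. It is also the least index for which $\binom iqc_i$ is a unit. For
$j=q$ and $n$ large, \eqref{eq:coefficient} therefore has valuation
$(i-m_n)s_n$. Since $q<m_n$, the Newton polygon of $h_n$ gives a root whose
valuation is positive and $O(s_n)$. By \eqref{eq:roots}, some $\sigma\neq1$ in
$\Sigma(L_n/L_{n-1})$ satisfies
\[
 i_\sigma(\pi_n)\leq i_\sigma(u_n)=O(v(\pi_n)).
\]
So the smallest break of $K_n/K_{n-1}$ is bounded along a subsequence, and the
tower is not APF.
\end{proof}

For lifts of Frobenius the criterion holds for every base point.

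\begin{corollary}
If $f$ has good reduction and $\bar f=z^{p^a}$, then every branch is either
unramified or strictly APF.
\end{corollary}

\begin{proof}
The map $\bar f$ is injective and permutes $\PP(\mathbb F)$, so $(\bar t_n)$ is
periodic. Its ramification index is $p^a$ at every point.
\end{proof}

\section{Examples}

We end with three examples that show the limits of the two theorems.

\begin{example}
Let $K=\mathbb Q_p$, $f=z^p+z^{p+1}$ and $t_0=p$. There is a branch with
$v(t_n)=p^{-n}$, so $K_\infty/K$ is infinitely wildly ramified. The reduction is
good and separable, so the different is bounded. Thus Theorem~\ref{thm:main}(b)
does not imply finite wild ramification.
\end{example}

\begin{example}
Let $K=\mathbb Q_p$, $f=z^{p^2}+z^{p^2+p}$ and $t_0=p$, and take a branch with
$v(t_n)=p^{-2n}$. The tower is totally wildly ramified, and
$v(\D_{K_n/K})=n+\nu+o(1)$. Here $q=p$, while $\bar f$ has ramification index
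$p^2$ at $0$. So the tower is deeply ramified and not APF, although its maximal
tame subextension is trivial.
\end{example}

\begin{example}\label{ex:lattes}
Let $E/K$ be a Tate curve and let $r\neq p$ be a prime. Let $f$ be the Latt\`es
map induced on $x$-coordinates by multiplication by $rp$, and take $t_0=\infty$.
The points $\mu_{p^\infty}\subset E(\overline K)$ give a deeply ramified branch.
The $r$-power torsion points coming from roots of the Tate parameter give a
tamely ramified branch with unbounded ramification indices. So the dichotomy
between unramified and deeply ramified branches fails in bad reduction, even for
maps as in Theorem~\ref{thm:main}\textup{(a)}.
\end{example}

\end{document}
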